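\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\la}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\bp}{bp}
\DeclareMathOperator{\dir}{dir}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\hol}{hol}
\DeclareMathOperator{\im}{Im}

\title{Reconstructing flat surfaces near arbitrary singular sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

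\begin{abstract}
Bowman and Valdez showed that a neighborhood of an isolated singularity
of a translation surface is determined by its space of linear
approaches, together with directions, lengths, the pairing of short
saddle connections, and a transverse measure in every direction. We
prove a reconstruction theorem with no hypothesis on the singular set,
using only three transverse measures. In fact, a set of directions
suffices if and only if it meets every open half-circle. A surface of
finite area is recovered from its untruncated data without any measure.
Along the way we show that the rotational components of a singularity
are the path components of its space of linear approaches.
\end{abstract}
\maketitle

The metric completion of a translation surface of infinite type can
contain points that look nothing like cone points. To describe such a
point $x$, Bowman and Valdez \cite{BV} introduced the space $\la(x)$ of
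geodesics issuing from it. Their main result \cite[Theorem 4.1]{BV} is
that two singularities have translation equivalent neighborhoods exactly
when there is a homeomorphism $\la(x)\to\la(y)$ preserving directions,
lengths up to some scale $\eps$, the pairing of saddle connections
shorter than $\eps$, and the transverse measures $\mu_\theta$ for all
$\theta\in S^1$. They assume throughout that the singular set is
discrete.

Linear approaches have since been studied by Clavier--Randecker--Wu
\cite{CRW}, who showed how flexible the space of rotational components
is, and by Randecker \cite{R}, who related wild singularities to infinite
genus; see also \cite[\S2.4]{DHV}. As far as we know, the reconstruction
theorem has remained in its original form. It does not apply to surfaces
such as the T-fractal \cite{JN}, whose singularities accumulate, and it
leaves open how much of the data is really needed.

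Here we remove the discreteness hypothesis. For an arbitrary translation
surface, the linear approaches to the singular set, grouped by basepoint
and equipped with the data above, determine the $\eps/2$-neighborhood of
that set (Theorem~\ref{T:main}). A local version holds at every singular
point, isolated or not (Theorem~\ref{T:germ}). The measures are needed
only for a set of directions meeting every open half-circle, so three
directions are enough. None is needed if only countably many rotational
components contain a half-disc of radius $\eps$. These two reductions
strengthen the theorem of Bowman and Valdez already for isolated
singularities. The condition on the directions and the radius $\eps/2$
are optimal, and none of the other data can be omitted.

In \S\ref{S:def} we fix the definitions and give the examples that show
optimality. In \S\ref{S:paths} we prove that the topology of $\la(x)$
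detects rotation about $x$. In \S\ref{S:fronts} we study convex curves
made of singular points and saddle connections, and in \S\ref{S:isom} we
prove the reconstruction theorems. Two ideas used there come from
\cite[\S4]{BV}: to define the isometry along shortest approaches, and to
compare two approaches by means of a taut convex curve between their
basepoints. We close in \S\ref{S:remarks} with some comments on the
hypotheses.

\section{Definitions and examples}\label{S:def}

A \emph{translation surface} $X$ is a connected surface with an atlas
whose transition maps are translations of $\C$; this is the $X'$ of
\cite{BV}. Let $d$ be its path metric, $\widehat X$ its completion, and
$\Sing(X)=\widehat X\setminus X$. Nothing is assumed about this closed
set. With the convention $d(\cdot,\emptyset)=\infty$, put
\[
r(z)=d(z,\Sing(X)),\qquad N'_\rho(A)=\{z\in X\mid d(z,A)<\rho\}.
\]
Directions are unit complex numbers.

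\begin{definition}[Flat map]
A continuous map from a subset of $\C$, or of a translation surface, to
$X$ is \emph{flat} if in charts it is locally the restriction of a
translation. A \emph{translation equivalence}
$N'_\rho(A)\to N'_\rho(B)$ is a flat bijection carrying $d(\cdot,A)$ to
$d(\cdot,B)$.
\end{definition}

Two flat maps on a connected set coincide if they agree at one point. A
flat map on a convex open set is $1$-Lipschitz, so it extends continuously
to the closure, with values in $\widehat X$. The extension, which we
denote by the same letter, is flat on the set where its values lie in
$X$. In the same way, a flat map defined on one side of a Lipschitz graph
extends to the graph.

For $z\in X$, let $D_z\subset\C$ be the domain of the exponential map
$e_z$ at $z$. It is open and star-shaped, it contains the open disc of
radius $r(z)$, and $e_z$ is flat.

\begin{lemma}\label{L:nearest}
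If $Z\subset\Sing(X)$ is closed and $d(z,Z)=r(z)<\infty$, then
$e_z(a)\in Z$ for some $a$ with $|a|=r(z)$.
\end{lemma}

\begin{proof}
A path from $z$ to $Z$ of length less than $r(z)+\eta$ lifts through
$e_z$ until it reaches the circle $|a|=r(z)$. So for every $\eta>0$ the
set $Z$ comes within $\eta$ of the compact image of this circle.
\end{proof}

\begin{definition}[Linear approach \cite{BV}]
For $A\subset\Sing(X)$, let $\la(A)$ be the set of maximal unit speed
geodesics $\gamma:(0,\ell(\gamma))\to X$ whose \emph{basepoint}
$\bp\gamma=\lim_{t\to0}\gamma(t)$ lies in $A$. We write $\dir\gamma$ for
the direction of $\gamma$ and put $\ell_\eps=\min\{\ell,\eps\}$. If
$\ell(\gamma)<\infty$, then $\gamma$ is a \emph{saddle connection}, and
its reverse is $\sigma\gamma(t)=\gamma(\ell(\gamma)-t)$.
\end{definition}

As in \cite[Proposition 2.3]{BV}, the topology of $\la(A)$ is generated
by the sets $\{\gamma\mid\ell(\gamma)>t,\ \gamma(t)\in O\}$, with $t>0$
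and $O\subset X$ open. Thus $\{\ell>t\}$ is open, and
$\gamma\mapsto(\gamma(t),\dir\gamma)$ embeds it in $X\times S^1$. The
maps $\bp$, $\dir$ and $(\gamma,t)\mapsto\gamma(t)$ are continuous.

Given $\gamma_0$, a time $t<\ell(\gamma_0)$ and a chart $\zeta$ on a disc
about $\gamma_0(t)$, define the \emph{position} of an approach $\gamma$
near $\gamma_0$ by
\[
\pos\gamma=\zeta(\gamma(t))-t\dir\gamma .
\]
Developing a thin rectangle along $\gamma_0$ shows that, for any
$s_0\in(0,\ell(\gamma_0))$ and any chart $\zeta'$ at $\gamma_0(s_0)$,
\begin{equation}\label{E:pos}
\zeta'(\gamma(s))=\pos\gamma+s\dir\gamma+\mathrm{const}
\qquad\text{for $(\gamma,s)$ near $(\gamma_0,s_0)$.}
\end{equation}
In particular $\pos$ is well defined near $\gamma_0$ up to an additive
constant. An approach near $\gamma_0$ is determined by its direction
$\theta$ and its transverse coordinate $\det(\theta,\pos\gamma)$, since
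these determine a chord of the disc. The \emph{transverse measure}
$\mu_\theta$ on $\dir^{-1}(\theta)$ is given locally by Lebesgue measure
in this coordinate; this is the measure of \cite[\S3.4]{BV}.

\begin{definition}[Rotation]
A \emph{rotation} is a path in $\la(A)$ along which $\pos$ is locally
constant. Approaches joined by a rotation lie in the same
\emph{rotational component}. A component \emph{contains a half-disc of
radius $\rho$} if, for some $\nu\in S^1$, it contains a rotation
$(\gamma_u)_{\langle u,\nu\rangle>0}$ with $\dir\gamma_u=u$ and
$\ell(\gamma_u)\ge\rho$.
\end{definition}

By \eqref{E:pos}, a continuous family $\gamma_u$ parametrized by its
direction is a rotation exactly when $su\mapsto\gamma_u(s)$ is a flat map
on $\{su\mid 0<s<\ell(\gamma_u)\}$. So a rotation sweeps out an angular
sector and has constant basepoint, and these are the rotational
components of \cite{BV}.

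\begin{definition}[$\eps$-equivalence]
Let $A\subset\Sing(X)$ and $B\subset\Sing(Y)$ be relatively open, and let
$0<\eps\le\infty$. An \emph{$\eps$-equivalence} is a homeomorphism
$F:\la(A)\to\la(B)$ such that the following conditions, and their
analogues for $F^{-1}$, hold.
\begin{enumerate}
\item[(E1)] $\dir\circ F=\dir$ and $\ell_\eps\circ F=\ell_\eps$.
\item[(E2)] If $\ell(\gamma)<\eps$ and $\gamma,\sigma\gamma\in\la(A)$,
then $F\sigma\gamma=\sigma F\gamma$.
\item[(E3)] $\bp\circ F$ is constant on each rotational component.
\end{enumerate}
A flat map $f$ \emph{induces} $F$ if $f\circ\gamma=F\gamma$ near $t=0$
for every $\gamma\in\la(A)$.
\end{definition}

Condition (E3) holds if $F$ takes approaches with a common basepoint to
approaches with a common basepoint. It is automatic if $A$ and $B$
contain no arc, and in particular for isolated singularities.

\subsection{Examples}
The following surfaces mark the limits of any reconstruction theorem.
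The first two examples are slit constructions in the spirit of
\cite{BV,CRW}.

\begin{example}[A Cantor slit]\label{Ex:cantor}
Let $M\subset\R$ be a Cantor set with bounded complementary intervals
$I_1,I_2,\dots$, of total length $L$. Starting at $0$, lay out
consecutive open intervals $J_1,J_2,\dots$ with $|J_n|=|I_n|$. Glue an
upper half-plane to a lower one by translating each $I_n$ to $J_n$, and
the two unbounded components of $\R\setminus M$ to $(-\infty,0)$ and
$(L,\infty)$. Every point of $M$ is a limit of intervals $I_n$ with
$n\to\infty$, while $J_n\to L$. Hence the surface has a single
singularity $x_M$.

The approaches to $x_M$ are the upward rays from $M$, the downward rays
from $L$ and the endpoints of the $J_n$, and the horizontal approaches
along the glued intervals. A basic neighborhood of an approach consists
of itself and the non-horizontal approaches with nearby foot and
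direction, in the one or two closed half-planes containing it.

Take $M$ of positive measure. The homeomorphism
$s\mapsto s-|M\cap(-\infty,s]|$ of $\R$ translates each complementary
interval and carries $M$ to a null Cantor set $M'$. Together with the
identity on the lower half-plane, it gives an $\infty$-equivalence
$\la(x_M)\to\la(x_{M'})$. For $\im\theta\le0$ both measures $\mu_\theta$
vanish. For $\im\theta>0$ their total masses are $|M|\im\theta$ and $0$,
so the two points have no translation equivalent neighborhoods. Rotating
the picture, we see that no set of directions missing an open half-circle
can suffice.
\end{example}

\begin{example}[Chains of slit planes]\label{Ex:chain}
The plane slit along $(-\infty,0]$ and $[1/n,\infty)$ has a left tip $L$
and a right tip $R$, each of angle $2\pi$. Take two copies for each
$n\ge1$. Arrange all tips in a sequence indexed by $\Z$, the four tips
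for a given $n$ being consecutive in the order $L_1L_2R_1R_2$. Join the
last lip of each tip to the first lip of the next by a sector of infinite
radius, of angle $2\pi$ between like tips and $\pi$ between unlike tips.
The result has one singularity $x$. The space $\la(x)$ is a line
parametrized by angle, all $\mu_\theta$ vanish, and the only saddle
connections are the segments $(0,1/n)$. The two ends of each are at angle
$7\pi$ from each other.

A translation equivalence of neighborhoods preserves the lengths of short
saddle connections and the angles between their ends. So each of the
following changes gives an inequivalent singularity. Scaling by $\sqrt2$
preserves all the data but $\ell$. Adding $2\pi$ to every sector
preserves all but $\dir$. Using the order $L_1L_2R_2R_1$, which gives
angles $3\pi$ and $11\pi$, preserves all but $\sigma$. In the last case
there is also a discontinuous bijection preserving $\dir$, $\ell$,
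$\sigma$ and the measures.
\end{example}

\begin{example}[Bodies of constant width]\label{Ex:width}
Let $X$ be the complement in $\C$ of a compact strictly convex body of
constant width $1$. Approaches to $\Sing(X)$ correspond to oriented lines
meeting the body. Thus $\la(\Sing(X))=S^1\times[0,1]$, where $\dir$ is
the first projection, $\ell\equiv\infty$, and each $\mu_\theta$ is
Lebesgue measure. These data are the same for a disc and a Reuleaux
triangle, but only the latter has rotational components of angle greater
than $\pi$. So (E3) cannot be omitted.
\end{example}

\begin{example}[The radius]\label{Ex:radius}
The L-shaped surface made of three squares of side $\eps$ has one
singularity, of angle $6\pi$, and $\ell_\eps\equiv\eps$ there. Its data
at scale $\eps$ are those of the infinite cone of angle $6\pi$. For
$\rho>\eps/2$ the two $\rho$-neighborhoods have different areas.
\end{example}

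\begin{example}[A reversed boundary]\label{Ex:flip}
Let $X$ be the upper half-plane. Sending the approach with foot $s\in\R$
and direction $u$ to the one with foot $-s$ and direction $u$ is an
$\infty$-equivalence preserving every $\mu_\theta$. It is not induced by
a flat map. We shall see that reversal of a straight boundary is the only
such phenomenon.
\end{example}

\section{Paths in $\la(x)$}\label{S:paths}

Distinct positions can have the same basepoint: in
Example~\ref{Ex:cantor} a set of positive length collapses to one
singularity. We now show that a continuous motion cannot collapse in
this way.

\begin{theorem}\label{T:paths}
For any translation surface $X$ and any $x\in\Sing(X)$, every path in
$\la(x)$ is a rotation. Hence the rotational components of $\la(x)$ are
its path components.
\end{theorem}

\begin{proof}
The statement is local. So let $(\gamma_\tau)_{0\le\tau\le1}$ be a path
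in $\la(x)$ with $\ell(\gamma_\tau)>t$ and with all $\gamma_\tau(t)$ in
one chart disc $\Delta$. Put $b(\tau)=\pos\gamma_\tau$, and suppose for a
contradiction that $b(0)\ne b(1)$.

Let $\pi:\widetilde X\to X$ be the universal cover, with deck group $G$
and developing map $\dev$, so that $\dev\circ g=\dev+\hol(g)$ for
$g\in G$. The surface $\widetilde X$ is homeomorphic to a plane. The maps
$\pi$, $\dev$ and $g\in G$ extend to its completion $Z$. Fix a lift
$\widetilde\Delta$ of $\Delta$, and normalize $\dev$ to agree there with
the chart. Let $H(\tau,s)$, $0<s\le t$, be the lift of $\gamma_\tau(s)$
with $H(\tau,t)\in\widetilde\Delta$. Being $1$-Lipschitz in $s$, the map
$H$ extends continuously to $s=0$, with
\[
H(\tau,0)\in Z\setminus\widetilde X,\qquad \pi H(\tau,0)=x,\qquad
\dev H(\tau,0)=b(\tau).
\]
Extend $H$ to $t\le s\le t+1$ by sliding $H(\tau,t)$ straight to the
center of $\widetilde\Delta$. Let $Q\subset Z$ be the compact image of
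$H$. On the three sides of its domain other than $s=0$, the map $H$
traces a polygonal path $\Gamma$ from $H(0,0)$ to $H(1,0)$.

\emph{Step 1: $Q$ contains all regular points near some $H(\tau_0,0)$.}
For $w\in\widetilde X\setminus\Gamma$, let $n(w)$ be the winding number
mod $2$ about $w$ of the restriction of $H$ to the boundary of
$[0,1]\times[s,t+1]$, where $0<s<\min\{t,r(w)\}$. Since
$r(H(\tau,s))\le s$, this does not depend on $s$. The function $n$ is
locally constant and vanishes outside $Q$. It changes at each transverse
crossing of $\Gamma$, crossings being counted with multiplicity.

Choose a real linear form $\xi$ on $\C$ and a number $m$ with
$\xi(b(0))<m<\xi(b(1))$, such that $\xi\circ\dev\ne m$ at the vertices of
$\Gamma$. The set $\{\xi\circ\dev=m\}\subset\widetilde X$ is a disjoint
union of maximal geodesics, and $\Gamma$ crosses it an odd number of
times. So $\Gamma$ crosses one of these geodesics an odd number of times,
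and $n=1$ along one end of that geodesic. This end lies in $Q$. It
therefore has finite length and converges to a singular point of $Q$,
that is, to some $P=H(\tau_0,0)$. As $\xi(\dev P)=m$, we have
$P\notin\Gamma$. Put $\rho=d(P,\Gamma)/3$. Any two points of
$N'_\rho(P)$ are joined in $\widetilde X$ by a path shorter than $2\rho$,
which misses $\Gamma$. Hence $n=1$ on $N'_\rho(P)$, and
$N'_\rho(P)\subset Q$.

\emph{Step 2: $b$ takes countably many values.}
Fix $\tau$. The points $\gamma_{\tau_0}(1/k)$ and $\gamma_\tau(1/k)$ are
joined in $X$ by a path shorter than $3/k$. Lifting it gives $g_k\in G$
with $g_kH(\tau,0)\to P$. Let $w=H(\tau,s)$ with $0<s<\min\{t,\rho\}$.
By Step 1, for large $k$ the point $g_kw$ lies in $Q\cap\{r=r(w)\}$, a
compact subset of $\widetilde X$. So the $g_k$ take finitely many values,
and $gH(\tau,0)=P$ for some $g\in G$. Thus $b(\tau)$ belongs to the
countable set $\dev P-\hol(G)$. This is impossible for a nonconstant
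continuous function.
\end{proof}

Combining this with (E3) gives the following fact, which we use
repeatedly below.

\begin{corollary}\label{C:rot}
An $\eps$-equivalence takes rotations to rotations.
\end{corollary}

\section{Fronts and transverse measures}\label{S:fronts}

In this section $F:\la(A)\to\la(B)$ is an $\eps$-equivalence. For
$x\in A$ we put
\[
\delta(x)=\min\{\eps,\ d(x,\Sing(X)\setminus A)\}>0 .
\]

\subsection{Triangles and fronts}

\begin{lemma}\label{L:triangle}
Let $T\subset\C$ be a closed triangle with vertices $a,b,w$ and sides
shorter than $\eps$. Let $e:T\setminus\{a,b\}\to X$ be flat, with
$e(a),e(b)\in A$, and let $\gamma_a,\gamma_b$ be the approaches from $a$
and $b$ towards $w$. Then $F\gamma_a(|w-a|)=F\gamma_b(|w-b|)$.
\end{lemma}

\begin{proof}
The approaches $\gamma_u$ from $a$ into $T$ form a rotation. By
Corollary~\ref{C:rot} and (E1), the formula $a+su\mapsto F\gamma_u(s)$
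defines a flat map $T\setminus\{a,b\}\to Y$. The approaches from $b$
define a second one. By (E2) the two maps agree on the side $(a,b)$, so
they agree at $w$.
\end{proof}

\begin{definition}[Front]
Let $K\subset\C$ be closed and convex with non-empty interior, let
$U\subset\C$ be open, and let $e:U\setminus K\to X$ be flat. Put
\[
C=U\cap\partial K,\qquad S=\{a\in C\mid e(a)\in\Sing(X)\}.
\]
We call $e$ a \emph{front} if $e(S)\subset A$ and each component of
$C\setminus S$ lies in a line. These components are the \emph{gaps}.
\end{definition}

A \emph{normal} at $a\in C$ is a direction $\nu$ with
$\langle w-a,\nu\rangle\le0$ for all $w\in K$. The point $a$ is
\emph{smooth} if its normal is unique, which is the case for all but
countably many $a$. A direction $u$ is \emph{outward} at $a$ if
$\langle u,\nu\rangle>0$ for some normal $\nu$ at $a$. For $a\in S$ and
$u$ outward, let $\alpha(a,u)$ be the approach that begins as
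$t\mapsto e(a+tu)$. The map $\alpha$ is continuous, and locally
$\pos\alpha(a,u)=a+\mathrm{const}$.

Let $a_0\in S$ be smooth, with normal $\nu_0$. Normals at $a$ tend to
$\nu_0$ as $a\to a_0$. For $a\in S$ near $a_0$ define the continuous map
\[
\Phi(a)=\pos F\alpha(a,\nu_0),\qquad\text{normalized by }\Phi(a_0)=a_0 .
\]
For every direction $u_0$ that is outward at $a_0$, we have
\begin{equation}\label{E:Phi}
\pos F\alpha(a,u)=\Phi(a)+\mathrm{const}
\qquad\text{for $(a,u)$ near $(a_0,u_0)$.}
\end{equation}
Indeed, by Corollary~\ref{C:rot} the left side is independent of $u$ near
$(a_0,u_0)$. Its germ at $a_0$, modulo constants, is thus a locally
constant function of $u_0$, and the outward directions form an interval.

\begin{definition}[Rigid and reversed points]
A smooth point $a_0\in S$ is \emph{rigid} if $\Phi(a)=a$ near $a_0$. It
is \emph{reversed} if, near $a_0$, the curve $C$ is straight and
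contained in $S$, and $\Phi(a)=2a_0-a$.
\end{definition}

These properties exclude each other and depend only on the germ of the
front at $a_0$. By \eqref{E:Phi}, each is open among the smooth points
of $S$.

\subsection{Two criteria for rigidity}
The first criterion uses no measure. A nearby singular point that sees a
piece of the front determines its shape.

\begin{lemma}\label{L:parallax}
If a smooth point $a_0\in S$ is not rigid, then
$\ell(\alpha(a_0,u))\ge\delta(e(a_0))$ for every outward direction $u$.
\end{lemma}

\begin{proof}
We may assume $a_0=0$ and $\nu_0=i$. Suppose that
$L=\ell(\alpha(0,u))<\delta(e(0))$. Choose $0<\eta\le L$ with
$[-\eta,\eta]\subset U$, and let $T$ be the triangle with vertices
$\pm\eta$ and $Lu$. Write $T_h=\{w\in\operatorname{int}T\mid\im w<h\}$.
The map $e$ is defined on $T_h$ for small $h$. Let $h\le\im(Lu)$ be the
largest height for which this restriction extends to a flat map $e^*$ on
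$T_h$. There is a point $P\in T$ with $\im P=h$ and $e^*(P)$ singular. If
$h=\im(Lu)$, we can take $P=Lu$. Otherwise, without such a point $e^*$
would extend across the compact top side of $T_h$. Since $|P|\le L$, we
have $e^*(P)\in A$.

For $a\in S$ near $0$, the direction $u_a=(P-a)/|P-a|$ is outward, and
the segment from $a$ to $P$ enters $T_h$ through its base near $0$. So
$\beta_a=\alpha(a,u_a)$ is a saddle connection of length $|P-a|<\eps$.
The reverses $\sigma\beta_a$ all belong to the rotation formed by the
approaches from $P$ into $T_h$. Fix a small $t>0$. By (E2),
\[
F\beta_a(t)=F\sigma\beta_a(|P-a|-t).
\]
By Corollary~\ref{C:rot} and \eqref{E:pos}, the coordinate of this point
in a chart is
\[
-(|P-a|-t)u_a+\mathrm{const}=a+tu_a+\mathrm{const}.
\]
Thus $\pos F\beta_a=a+\mathrm{const}$, and $0$ is rigid by \eqref{E:Phi}.
\end{proof}

The second criterion uses a single measure.

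\begin{lemma}\label{L:measure}
Let $a_0\in S$ be smooth, and suppose that $F$ preserves $\mu_\theta$ for
one direction $\theta$ that is outward at $a_0$. Then $a_0$ is rigid or
reversed. In the second case there is a front in $Y$, reversed for
$F^{-1}$ at $a_0$, whose approaches $\alpha'$ satisfy
$F\alpha(a,u)=\alpha'(2a_0-a,u)$ for $a$ near $a_0$ and all outward $u$.
\end{lemma}

\begin{proof}
Assume $a_0=0$. Fix $\rho<\eps$ such that $U$ contains the closed disc of
radius $2\rho$ about $0$, and put
\[
H_\nu=\{v\mid |v|<\rho,\ \langle v,\nu\rangle>0\},\qquad w_0=\rho\nu_0/2.
\]
We work on a sufficiently small closed arc $C_1\subset C$ having $0$ in
its interior, and write $S_1=S\cap C_1$.

\emph{Step 1: $\Phi$ preserves normals.}
For $a\in S_1$ and a normal $\nu$ at $a$, Corollary~\ref{C:rot} and (E1)
give a flat map
\[
\Phi(a)+H_\nu\to Y,\qquad \Phi(a)+tu\mapsto F\alpha(a,u)(t).
\]
Compute $\Phi$ at time $\rho/2$, in a chart $\zeta$ whose image is a disc
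$\Delta$ of radius at most $\rho/4$ about $w_0$. Since $C_1$ is small,
each half-disc $\Phi(a)+H_\nu$ contains $\Delta$. Its map agrees with
$\zeta^{-1}$ at $\Phi(a)+w_0$, hence on $\Delta$. The pairwise
intersections of the half-discs are convex, so these maps combine to a
flat map $e'$ on their union. For $b\in S_1$, the point
$e'(\Phi(b)+t\nu_0)$ has a singular limit as $t\to0$. So $\Phi(b)$ lies
in none of the half-discs, and
\begin{equation}\label{E:normal}
\langle\Phi(b)-\Phi(a),\nu\rangle\le0
\qquad\text{for every normal $\nu$ at $a$.}
\end{equation}
Moreover $\Phi$ is injective on $S_1$, because $\Phi(a)=\Phi(b)$ implies
$F\alpha(a,\nu_0)=F\alpha(b,\nu_0)$.

\emph{Step 2: the gaps.}
Let $a\in S_1$, and let $(a,b)\subset C_1$ be a segment contained in a
gap. We claim:
\begin{enumerate}
\item[(i)] $\Phi(S_1)$ misses the open segment from $\Phi(a)$ to
$\Phi(a)+b-a$;
\item[(ii)] if $b\in S_1$, then $\Phi(b)-\Phi(a)=b-a$.
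\end{enumerate}
Let $\nu$ be the normal of the gap. The rotation $\alpha(a,\cdot)$
extends to the direction of $b-a$, where its length is at least $|b-a|$.
The same is true of its image under $F$. Hence the restriction of $e'$ to
$\Phi(a)+H_\nu$ has regular limits along the segment in (i). At points of
$\Phi(S_1)$ the limit of $e'$ along $\nu_0$ is singular, which proves
(i). For (ii), apply Lemma~\ref{L:triangle} to the triangle $a,b,w_0$. It
gives $e'(\Phi(a)+w_0-a)=e'(\Phi(b)+w_0-b)$, and both arguments lie in
$\Delta$, where $e'$ is injective.

Let $C_0$ be the smallest subarc of $C_1$ containing $S_1$. If it is a
point, then $0$ is rigid. Otherwise, use (ii) to extend $\Phi$
continuously to $C_0$, as a translation on each gap. Then
\eqref{E:normal} holds for all $a,b\in C_0$, since the normal of a gap is
also a normal at its endpoints. The extension is injective. Indeed, by
(i) the image of a gap misses $\Phi(S_1)$. If the images of two gaps
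meet, they are collinear by \eqref{E:normal}, and neither contains an
endpoint of the other. So they have the same endpoints, and the gaps
coincide.

\emph{Step 3: the measure.}
Use the linear coordinates $p=\det(\theta,\cdot)$ and
$h=\langle\cdot,\theta\rangle$. All normals along $C_1$ satisfy
$\langle\theta,\nu\rangle>0$, and $C_0$ is the graph $h=\psi(p)$ of a
concave Lipschitz function. Write $\Phi(p,\psi(p))=(q(p),\chi(p))$. If
$\Phi(b)-\Phi(a)$ is a multiple of $\theta$, then \eqref{E:normal},
applied at $a$ and at $b$, shows that it vanishes. So $q$ is injective,
hence strictly monotone.

For each compact interval $J$ in the domain of $\psi$ we have
$|q(J)|=|J|$. To see this, note that the gaps contribute equally to both
sides. By \eqref{E:Phi}, the remaining contributions are $\mu_\theta(FE)$
and $\mu_\theta(E)$, where
$E=\{\alpha(a,\theta)\mid a\in S_1,\ p(a)\in J\}$, and these are equal by
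hypothesis. Therefore $q(p)=\kappa p$ with $\kappa=\pm1$. Now
\eqref{E:normal} reads
\[
\chi(p')-\chi(p)\le\kappa k\,(p'-p)
\]
for the slope $k$ of any supporting line of $K$ at $(p,\psi(p))$. It
follows that $\chi$ is Lipschitz and that $\chi'=\kappa\psi'$ almost
everywhere. Hence $\Phi(a)=\kappa a$ on $C_0$.

If $\kappa=1$, then $0$ is rigid. Suppose $\kappa=-1$. By (ii), $C_0$
contains no gap. By \eqref{E:normal} and the definition of a normal,
$\langle b-a,\nu\rangle=0$ on $C_0$, so $C_0$ is a segment. If the smooth
point $0$ were an endpoint of $C_0$, then $C$ would continue past $0$
along the same line in a gap, and $\Phi(C_0)=-C_0$ would contradict (i).
So $0$ is reversed, and the restriction of $e'$ to a small half-disc
at $0$ is the required front in $Y$.
\end{proof}

\subsection{Reversed points}\label{SS:reversed}
In this subsection we assume that $F$ preserves $\mu_\theta$ for a set of
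directions meeting every open half-circle. By Lemma~\ref{L:measure},
every smooth point of $S$, on every front, is then rigid or reversed.

\begin{lemma}\label{L:wall}
Let $0$ be a reversed point of a front $e$, with normal $i$. Put
$x=e(0)$, and let $0<R<\infty$ satisfy $2R\le\delta(x)$.
\begin{enumerate}
\item The germ of $e$ at $0$ extends to a flat map on
$(-R,R)\times(0,R)$ for which every $s\in(-R,R)$ is reversed.
\item Every singular point at distance less than $R$ from $x$ has the
form $e(s)$, and every approach to such a point has the form
$\alpha(s,u)$, with $|s|<R$.
\item For small $\rho$, the map $e$ is a translation equivalence from the
half-disc of radius $\rho$ onto $N'_\rho(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Singular points within $R$ of $x$ lie in $A$ and have $\delta\ge R$. By
Lemma~\ref{L:parallax}, a reversed point lying over one of them carries a
half-disc of radius $R$. Hence there is a largest open interval
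$J\subset(-R,R)$ containing $0$ such that $e$ extends to $J\times(0,R)$
with all points of $J$ reversed. Suppose $J$ has an endpoint $s_1$ with
$|s_1|<R$. The half-disc at a nearby point of $J$ extends $e$ to a front
near $s_1$, with $K$ the lower half-plane. The point $s_1$ is a limit of
reversed points, so it belongs to $S$ and is not rigid. It is therefore
reversed, and $J$ can be enlarged. This proves (1).

For small $\eta>0$, a path in $X$ from $e(i\eta)$ of length less than
$R-\eta$ lifts to the rectangle: it is too short to reach the top or the
sides, and the base is singular. If the path tends to a singular point,
its lift tends to the base. This gives (2), on choosing paths that end
along the given approach. It also gives (3), once we know that $e$ is
injective near $0$. But $e(w)=e(w')$ implies $e(w+iR/2)=e(w'+iR/2)$, and
$e$ is injective near $iR/2$.
\end{proof}

Let $W\subset A$ be the set of images of reversed points of fronts, and
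define $W'\subset B$ in the same way using $F^{-1}$. By
Lemma~\ref{L:wall}, $W$ is open and closed in $A$, and it contains an arc
unless it is empty. By Lemma~\ref{L:wall}(2) and Lemma~\ref{L:measure},
$F(\la(W))=\la(W')$. So $F$ restricts to an $\eps$-equivalence
\[
F^\circ:\la(A\setminus W)\to\la(B\setminus W'),
\]
and for $F^\circ$ and its inverse all smooth points of $S$ are rigid, on
every front.

\section{Isometries between neighborhoods of singular sets}\label{S:isom}

Let $X$ and $Y$ be arbitrary translation surfaces. Fix a set
$\Theta\subset S^1$ that meets every open half-circle, for instance the
three cube roots of unity. Call $A\subset\Sing(X)$
\emph{$\eps$-separated} if $d(A,\Sing(X)\setminus A)\ge\eps$. The whole
singular set is $\eps$-separated for every $\eps$.

\begin{theorem}\label{T:main}
Let $0<\eps\le\infty$, and let $A\subset\Sing(X)$ and $B\subset\Sing(Y)$
be $\eps$-separated. Then the following are equivalent:
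\begin{enumerate}
\item There is an $\eps$-equivalence $F:\la(A)\to\la(B)$ preserving
$\mu_\theta$ for $\theta\in\Theta$.
\item There is a translation equivalence
$f:N'_{\eps/2}(A)\to N'_{\eps/2}(B)$.
\end{enumerate}
If $A$ contains no arc, every $F$ as in (1) is induced by a unique $f$ as
in (2). If only countably many rotational components of $\la(A)$ contain
a half-disc of radius $\eps$, then every $\eps$-equivalence is induced by
a unique such $f$, with no assumption on the measures.
\end{theorem}

\begin{theorem}\label{T:germ}
For any $x\in\Sing(X)$ and $y\in\Sing(Y)$, the following are equivalent:
\begin{enumerate}
\item There are open neighborhoods $A$ of $x$ in $\Sing(X)$ and $B$ of
$y$ in $\Sing(Y)$, a homeomorphism $\varphi:A\to B$ with $\varphi(x)=y$,
and, for some $\eps>0$, an $\eps$-equivalence $F:\la(A)\to\la(B)$ that
preserves $\mu_\theta$ for $\theta\in\Theta$ and satisfies
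$\bp\circ F=\varphi\circ\bp$.
\item For some $\rho>0$ there is a translation equivalence
$N'_\rho(x)\to N'_\rho(y)$.
\end{enumerate}
\end{theorem}

\begin{remark}
Taking $A=\{x\}$, $B=\{y\}$ and $\Theta=S^1$ in Theorem~\ref{T:main}
gives \cite[Theorem 4.1]{BV}. Our proof does not use that result.
\end{remark}

Call an $\eps$-equivalence $F:\la(A)\to\la(B)$ \emph{rigid} if, for both
$F$ and $F^{-1}$, all but countably many points of $S$ are rigid on every
front. In the next two statements $A$ and $B$ are only assumed to be
relatively open. Put
\[
m(z)=\min\{\eps/2,\ d(z,\Sing(X)\setminus A)\},\qquad
V_\eps(A)=\{z\in X\mid r(z)<m(z)\}.
\]
The set $V_\eps(A)$ is open, and for each $x\in A$ it contains some
$N'_\rho(x)$. If $A$ is $\eps$-separated, then
$V_\eps(A)=N'_{\eps/2}(A)$.

\begin{lemma}\label{L:meet}
Let $F$ be rigid. If $\gamma_1,\gamma_2\in\la(A)$ and
$z=\gamma_1(t_1)=\gamma_2(t_2)$ with $t_1,t_2<m(z)$, then
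$F\gamma_1(t_1)=F\gamma_2(t_2)$.
\end{lemma}

\begin{proof}
If the two directions are equal, then $\gamma_1=\gamma_2$ and $t_1=t_2$.
If they are opposite, then $\gamma_2=\sigma\gamma_1$ has length
$t_1+t_2<\eps$, and (E2) applies. So assume that $a=-t_1\dir\gamma_1$ and
$b=-t_2\dir\gamma_2$ are linearly independent. Let $T$ be the closed
triangle with vertices $0,a,b$, let $\Pi$ be the closed cone spanned by
$a$ and $b$, and put
\[
K=\operatorname{conv}(T\setminus D_z)+\Pi .
\]
This closed convex subset of $\Pi$ contains $[a,b]+\Pi$ but not $0$, and
$\Pi\setminus K\subset D_z$. Each ray of $\Pi$ from $0$ meets $K$ in a
half-line. The initial points of these half-lines form an arc
$\overline C\subset T\cap\partial K$ from $a$ to $b$. The set
$\overline S=\overline C\setminus D_z$ is compact and contains $a$ and
$b$. Extreme points of $K$ lie outside $D_z$, so the components of
$\overline C\setminus\overline S$ are segments.

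For $c\in\overline S$ we have $[0,c)\subset D_z$, and
\[
\gamma_c(t)=e_z\big(c-tc/|c|\big)
\]
defines an approach with $\gamma_c(|c|)=z$. Its basepoint lies in $A$,
because $|c|\le\max\{t_1,t_2\}<m(z)$. Thus the restriction of $e_z$ to
$(\operatorname{int}\Pi)\setminus K$ is a front, with
$S=\overline S\setminus\{a,b\}$. Consider the continuous map
\[
g:\overline S\to Y,\qquad g(c)=F\gamma_c(|c|).
\]
We must show that $g(a)=g(b)$. By Lemma~\ref{L:triangle} with $w=0$, the
map $g$ has equal values at the two ends of each gap. So it extends
continuously to $\overline C$, with constant value on each gap.

For $c\in S$ the direction $-c/|c|$ is outward, since $c+\Pi\subset K$
and $c\in\operatorname{int}\Pi$. Near a rigid point, \eqref{E:Phi} gives
$\pos F\gamma_c=c+\mathrm{const}$, and then \eqref{E:pos} shows that $g$
is constant there. Hence $g$ is locally constant outside a countable
subset of $\overline C$. Its image is countable and connected, so it is a
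point.
\end{proof}

\begin{proposition}\label{P:rigid}
A rigid $\eps$-equivalence $F$ is induced by a unique flat bijection
$f:V_\eps(A)\to V_\eps(B)$, and $r\circ f=r$.
\end{proposition}

\begin{proof}
For $z\in V_\eps(A)$, put $f(z)=F\gamma(t)$, where $\gamma(t)=z$ and
$t<m(z)$. Such an approach exists, with $t=r(z)$, by
Lemma~\ref{L:nearest}, and the choice is immaterial by
Lemma~\ref{L:meet}.

Let $D$ be the open disc of radius $r(z)$ about $0$, and choose
$a\in\partial D$ with $e_z(a)$ singular. The chords of $D$ from $a$ are
shorter than $\eps$, and the approaches $\gamma_u$ along them form a
rotation. So $e'(a+tu)=F\gamma_u(t)$ defines a flat map $e':D\to Y$. For
$w$ near $0$ we have $|w-a|<m(e_z(w))$, whence $f(e_z(w))=e'(w)$. Thus
$f$ is flat. Since $e'=e_{f(z)}$ on $D$ and $e'(a)\in B$, we also get
$r(f(z))=r(z)$.

Suppose that $e'(b)$ is singular for another $b\in\partial D$, and let
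$\beta$ be the approach in $X$ along the chord from $a$ to $b$. Then
$\ell(F\beta)=|b-a|<\eps$, so $\ell(\beta)=|b-a|$. Hence $e_z(b)$ is
singular, and it lies in $A$ because $r(z)<m(z)$. By (E2), $e'(b)\in B$.
Lemma~\ref{L:nearest} now shows that
$d(f(z),\Sing(Y)\setminus B)>r(f(z))$, that is, $f(z)\in V_\eps(B)$. The
map constructed from $F^{-1}$ sends $f(z)$ back to $z$. By symmetry, $f$
is a bijection.

For $\gamma\in\la(A)$ and small $t$ we have $t<m(\gamma(t))$, so $f$
induces $F$. Finally, a shortest approach to $z\in V_\eps(A)$ stays in
$V_\eps(A)$ until it reaches $z$, and a flat map inducing $F$ is
determined along it. This gives uniqueness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Assume (2). Composition with $f$ gives a homeomorphism $\la(A)\to\la(B)$
preserving directions and positions, hence rotations and all transverse
measures. A saddle connection from $A$ that is shorter than $\eps$ ends
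in $A$ and lies in $N'_{\eps/2}(A)$, and likewise for $B$. So (E1) and
(E2) hold, and (1) follows.

Assume (1), and let $W$, $W'$ and $F^\circ$ be as in
\S\ref{SS:reversed}. If $W$ is empty, in particular if $A$ contains no
arc, then $F$ is rigid and Proposition~\ref{P:rigid} finishes the proof.
Otherwise consider a reversed point of a front $e$, say the point $0$
with normal $i$. Since $\delta\equiv\eps$ on $A$, repeated use of
Lemma~\ref{L:wall} continues $e$ along all of $\R$ through reversed
points. By Lemma~\ref{L:parallax}, it extends to the strip
$\R\times(0,\eps)$. Call $e(\R)\subset W$ a \emph{wall}. Lifting paths to
the strip shows that the wall is $\eps$-separated, that its approaches
are the $\alpha(s,u)$, and that
\[
N'_{\eps/2}(e(\R))=e\big(\R\times(0,\eps/2)\big).
\]
For $h<\eps/2$, the only approach reaching $e(s+ih)$ in time at most $h$
is $\alpha(s,i)$, which does so in time $h$. Hence $e(s+ih)=e(s'+ih')$,
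with $h,h'<\eps/2$, if and only if $h=h'$ and $\alpha(s,i)=\alpha(s',i)$.
The last equality says that $s-s'$ lies in the discrete group
$\Lambda\subset\R$ of periods of $e$. So the $\eps/2$-neighborhood of the
wall is $(\R/\Lambda)\times(0,\eps/2)$.

The front in $Y$ given by Lemma~\ref{L:measure} continues in the same way
to a wall in $W'$. The identity $F\alpha(s,i)=\alpha'(-s,i)$ holds on a
non-empty open and closed set of $s\in\R$, hence for all $s$. So the two
walls have the same group $\Lambda$, and their $\eps/2$-neighborhoods are
translation equivalent. In this way $F$ matches the walls of $W$
bijectively with those of $W'$.

Walls are connected and $\eps$-separated. It follows that $A\setminus W$
is $\eps$-separated, and that $N'_{\eps/2}(A)$ is the disjoint union of
$N'_{\eps/2}(A\setminus W)$ and the $\eps/2$-neighborhoods of the walls.
The same holds in $Y$. Applying Proposition~\ref{P:rigid} to $F^\circ$
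gives (2).

It remains to prove the last assertion, so let $F$ be any
$\eps$-equivalence. The countability hypothesis passes to $\la(B)$ by
Corollary~\ref{C:rot} and (E1). Suppose that a front has uncountably many
non-rigid smooth points in $S$. Then uncountably many of them lie on a
small arc of $C$ with a common outward direction $u$. For each such point
$a$, the rotational component of $\alpha(a,u)$ contains a half-disc of
radius $\eps$, by Lemma~\ref{L:parallax}. If $\alpha(a,u)$ and
$\alpha(b,u)$ are joined by a rotation, then evaluating it at a small
time $t$ gives a path from $e(a+tu)$ to $e(b+tu)$ whose development is
closed. The front gives another path between these points, with
displacement $b-a$. So $b-a$ lies in the countable group
$\hol(\pi_1X)$. Each component therefore accounts for only countably many
points $a$, a contradiction. Thus $F$ is rigid, and
Proposition~\ref{P:rigid} applies.
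\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:germ}]
A translation equivalence as in (2) preserves lengths of paths. So it
gives an isometry between the balls of radius $\rho/2$ about $x$ and $y$
in the completions. To obtain (1), take $\eps=\rho/4$, and let $A$ and
$B$ consist of the singular points at distance less than $\rho/4$ from
$x$ and $y$.

Assume (1). Since $F(\la(W))=\la(W')$, we have $\varphi(W)=W'$. If
$x\in W$, then by Lemmas~\ref{L:measure} and~\ref{L:wall}(3) small
neighborhoods of $x$ and $y$ are half-discs with the same normal. If
$x\notin W$, let $f$ be the map given by Proposition~\ref{P:rigid} for
$F^\circ$. It is defined and $1$-Lipschitz on some $N'_\rho(x)$, so it
extends continuously to the singular points near $x$. The extension
agrees with $\varphi$ at basepoints of approaches, and these are dense in
$\Sing(X)$ by Lemma~\ref{L:nearest}. Hence it takes $x$ to $y$. The same
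argument applies to $f^{-1}$, and (2) follows for small $\rho$.
\end{proof}

\begin{corollary}\label{C:area}
Suppose that $X$ has finite area and $\Sing(X)\ne\emptyset$. Then every
$\infty$-equivalence $\la(\Sing(X))\to\la(\Sing(Y))$ is induced by a
unique isomorphism $X\to Y$ of translation surfaces.
\end{corollary}

\begin{proof}
By Theorem~\ref{T:main} it is enough to rule out a flat map $e$ from a
half-plane, say the upper one, to $X$ with $e(0)$ singular. If
$e(w)=e(w+\lambda)$ with $\im\lambda\ge0$, then $e=e(\,\cdot+\lambda)$
identically. Then $e(\lambda)=e(0)$ is singular, so $\lambda$ is real.
Thus $e$ embeds the quotient of the half-plane by a discrete subgroup of
$\R$, and this quotient has infinite area.
\end{proof}

\section{Final remarks}\label{S:remarks}

Theorem~\ref{T:main} and Example~\ref{Ex:cantor} together show that the
measures $(\mu_\theta)_{\theta\in\Theta}$ complete the other data to a
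full invariant if and only if $\Theta$ meets every open half-circle. The
answer is the same for isolated singularities as for arbitrary singular
sets. In particular three directions can suffice, and two cannot.
Examples~\ref{Ex:chain}--\ref{Ex:radius} show that no other requirement
on $F$ can be dropped and that $\eps/2$ cannot be increased.
Example~\ref{Ex:flip} shows that $F$ itself need not be induced by a flat
map when $A$ contains an arc. The countability condition in
Theorem~\ref{T:main} is sufficient for omitting the measures; we do not
claim that it is necessary.

The measures also disappear in a situation common in dynamics. If
$\mu_\theta\ne0$, then the approaches in direction $\theta$ sweep out a
set of positive area. Suppose that on both $X$ and $Y$ the straight-line
flows in two non-parallel directions $\theta_1,\theta_2$ are defined for
all real times almost everywhere. Then $\mu_\theta=0$ for $\theta$ in
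$\Theta=\{\pm\theta_1,\pm\theta_2\}$, and every $\eps$-equivalence
satisfies the hypothesis on measures.

Finally, $\ell$ and $\sigma$ are analogues of the exit time and the
scattering relation in the lens rigidity problem for Riemannian manifolds
with boundary; see for instance \cite{GMT}. In that problem the boundary
is smooth and is given in advance, while the interior curvature is
unknown. Here the interior is flat, and it is the shape of an arbitrary
boundary that has to be recovered.

\end{document}
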